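# Complete Calculi for Relations of Finite-Dimensional Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear relations, equivalence relations and partial equivalence relations each have a complete calculus of string diagrams whose axioms involve only a few wires. In each case the relations are the subalgebras of the powers of a one-dimensional algebra. We prove that every finite-dimensional associative or Lie algebra over an infinite field has such a calculus: its prop of relations is presented by generators of bounded arity and equations of bounded size. This follows from a general theorem on algebras with multilinear operations, whose only further hypothesis is a bound on essential extensions. The hypothesis cannot be dropped. We give a nonassociative algebra of dimension eight whose relations are not even generated in bounded arity.

## 1 Introduction

A diagrammatic calculus is useful because it is local. The theory of interacting Hopf algebras [2, 9] proves every true equation between linear relations, however many wires they have, by rewriting a few wires at a time. The same holds for equivalence relations and partial equivalence relations [12, 21]. One would like to know which semantic domains admit such a calculus.

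Fong and Zanasi [14] unified these three examples by describing categories of (co)relations as pushouts of categories of spans and cospans. Their presentation has an equation for every pullback or pushout square of a suitable kind. It yields a local calculus when those equations are already known to follow from small ones. Their last example concerns relations between algebras over a field, a direction they leave for future work. No reduction to small equations is given there, and it is this problem that we solve for associative and Lie algebras.

For an algebra $A$ over a field $\mathsf k$, let $\mathsf{Rel}(A)$ be the prop whose arrows $n\to n'$ are the subalgebras of $A^n\times A^{n'}$. The three examples above all have $\dim A=1$.

| Structure on $A=\mathsf k$ | Arrows of $\mathsf{Rel}(A)$ |
|---|---|
| zero product | linear relations |
| usual product, with unit | equivalence relations |
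| usual product, without unit | partial equivalence relations |

In higher dimension these behaviours interact. Partitions of the coordinates carry subspaces, the subspaces multiply into one another, and for Lie algebras they depend on continuously varying weights. Our results are as follows.

- Over an infinite field, a bound on the dimension of essential extensions implies that $\mathsf{Rel}(A)$ has generators of bounded arity and a complete set of equations of bounded size (Theorem 1).
- This applies to **all finite-dimensional associative algebras and all finite-dimensional Lie algebras**, in every characteristic (Theorem 2).
- It does not extend to all finite-dimensional algebras: bounded generation fails in dimension eight (Theorem 3).

The closest earlier result is due to Aichinger, Mayr and McKenzie [1]. In our terms, it says that $\mathsf{Rel}(A)$ is finitely generated when $A$ is a *finite* algebra with a Mal'cev term. It provides no equations, and its proof orders words over the finite alphabet $A$. Theorem 3 shows that its direct analogue for finite-dimensional algebras is false. On the diagrammatic side, complete calculi have been found for polyhedral [6], piecewise-linear [5], symplectic [10] and polynomially defined [15] semantics. Each treats a particular class of relations. To our knowledge, no completeness theorem was available for the relations of an arbitrary associative or Lie algebra.

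Several ideas in the proofs have precedents. Our projective covers follow the maximal Frattini extensions of group theory [11]. Our cubes are related to cross-effects [13] and to the cubes of higher commutator theory [19]. The induction that trades the size of an amalgamation problem against its dimension is modelled on Shelah's excellent classes [20]. We use the chase [3] and the reading of diagrams as conjunctive queries [8]. The counterexample adapts the Bieri–Strebel obstruction to finite presentability of soluble groups [4].

**Synopsis.** Section 2 defines the calculi. Section 3 states the main theorem and outlines its proof. Section 4 treats associative algebras, Lie algebras and the counterexample, and Section 5 lists remaining questions. The full proof of Theorem 1 is in the appendix.

**Conventions.** The field $\mathsf k$ is infinite. An *algebra* is a vector space with finitely many multilinear operations, of arity at most $a$, where $a\ge2$. Constants are allowed, and subalgebras must contain them. An *ideal* is a subspace that contains the value of an operation whenever it contains one of the arguments. We fix an algebra $A$ of finite dimension $m\geq1$. The composite $gf$ means $f$ followed by $g$.

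## 2 Relations and their diagrams

In $\mathsf{Rel}(A)$, composition is relational composition and the monoidal product is the cartesian product. The diagonal relations make the object $1$ a special commutative Frobenius monoid. Let $\Sigma_d$ be the set of subalgebras $R\subseteq A^n$ with $1\le n\le d$, regarded as generators $R\colon n\to0$.

**Definition 1.** A **network** $G$ is a finite set of nodes together with a finite set of *atoms* $R(z_1,\dots,z_n)$, where $R\in\Sigma_d$ and the $z_i$ are nodes. Its **size** is the number of nodes plus the number of atoms. A morphism of networks is a map on nodes that preserves atoms.

The algebra $\mathrm{Sol}(G)$ of **solutions** consists of the maps from the nodes to $A$ that satisfy every atom. A morphism $G\to H$ is **valid** if the induced map $\mathrm{Sol}(H)\to\mathrm{Sol}(G)$ is surjective.

Valid morphisms express the true implications between *primitive positive* formulas, those built from atoms, equality, conjunction and existential quantification.

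The prop freely generated by a signature and a special commutative Frobenius monoid is the prop of isomorphism classes of cospans $n\to G\leftarrow n'$ of finite labelled hypergraphs with discrete feet [7]. Impose the *duplication laws* $R(\vec z)\wedge R(\vec z)=R(\vec z)$ for $R\in\Sigma_d$. Repeated hyperedges can then be ignored, so a diagram is a network with an interface. It denotes the image of $\mathrm{Sol}(G)$ in $A^n\times A^{n'}$.

**Definition 2.** The **equation of** a morphism $G\to H$ equates the diagrams $G$ and $H$, both having the nodes of $G$ as interface. A **$D$-rule** is a valid morphism between networks of size at most $D$.

The prop $\mathsf T_{d,D}(A)$ is generated by $\Sigma_d$ and a special commutative Frobenius monoid, subject to the duplication laws and the equations of all $D$-rules.

These equations are sound, so there is a prop morphism
$$\mathsf T_{d,D}(A)\longrightarrow\mathsf{Rel}(A).\tag{$\star$}$$
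We say that $\mathsf{Rel}(A)$ has a **bounded presentation** if $(\star)$ is an isomorphism for some $d$ and $D$.

## 3 Main theorem: a bounded presentation for relations of algebras

Let $\mathcal C$ be the category of quotients of subalgebras of finite powers of $A$. It is closed under finite products, subalgebras and quotients. A surjection $S\to X$ is **essential** if no proper subalgebra of $S$ maps onto $X$.

**Assumption 1.** There is a nondecreasing function $\beta\colon\mathbb N\to\mathbb N$ such that $\dim S\le\beta(\dim X)$ for every essential surjection $S\to X$ in $\mathcal C$.

**Theorem 1.** *Under Assumption 1, the morphism $(\star)$ is an isomorphism for some $d$ and $D$ depending only on $m$, $a$ and $\beta$.*

The proof is in the appendix and has four steps.

1. The category $\mathcal C$ has enough projectives. Each large projective algebra is the limit of a cube of smaller ones, and the dimension of that cube depends only on $m$ and $a$.
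2. Inclusion–exclusion over the cube defines every relation from relations of bounded arity. Hence $(\star)$ is full.
3. In any structure satisfying the $D$-rules, compatible data on the faces of a cube can be amalgamated. It follows that the $D$-rules entail all valid implications.
4. Derivations of implications introduce auxiliary nodes. We remove them by local equations, which shows that $(\star)$ is faithful.

**Theorem 2.** *Let $A$ be a finite-dimensional associative algebra, with or without unit, or a finite-dimensional Lie algebra. Then $\mathsf{Rel}(A)$ has a bounded presentation. The bounds depend only on $\dim A$ and, for Lie algebras, on the characteristic.*

This follows from Theorem 1 and Propositions 1 and 2 below.

**Remark 1.** Like the theory of interacting Hopf algebras over an infinite field, a bounded presentation consists of finitely many axiom *schemes*. Rules have finitely many shapes, and their labels range over finitely many Grassmannians. Whether a labelling gives a rule is decided by finitely many rank conditions.

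The theorem has a consequence for local interpolation in the sense of Hule and Nöbauer [17]. A *term* is built from variables using linear combinations and the operations. In the setting of Theorem 2, terms are noncommutative polynomials or Lie polynomials.

**Corollary 1.** *Suppose that $(\star)$ is full, as it is under Assumption 1 for suitable $d$. Let $F\colon A^n\to A$ be a function, with $n$ arbitrary. If $F$ agrees with some term on each set of at most $d$ points, then it agrees with some term on each finite set.*

*Proof.* Applied coordinatewise, $F$ preserves every relation in $\Sigma_d$ and every diagonal. Preservation passes to products and relational composites, so $F$ preserves every subalgebra of every finite power. For finite $\Omega\subseteq A^n$, apply this to the subalgebra of $A^\Omega$ generated by the $n$ coordinate functions. ∎

## 4 Examples

Assumption 1 is immediate when $A$ is nilpotent. An essential extension of $X$ is generated by $\dim X$ elements, and only boundedly many monomials in them are nonzero.

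For the next two examples we make a reduction. The ideals of an algebra are its submodules under the left and right multiplications. A subalgebra of $A^n$ embeds, as such a module, in the direct sum of its $n$ projections, each of dimension at most $m$. Hence any ideal of an algebra in $\mathcal C$ has a socle series of length at most $m$, with simple factors of dimension at most $m$.

An essential surjection in $\mathcal C$ is therefore a composite of at most $m$ essential surjections of the form
$$S\to X=S/N,\qquad N\text{ a direct sum of minimal ideals of dimension}\le m.\tag{1}$$
It suffices to bound $\dim N$ in (1) in terms of $n=\dim X$.

The ideal $N$ is generated by at most $n^2+1$ elements. Indeed, lift a basis of $X$, and take the elements measuring the failure of the lifts to satisfy the multiplication table and the equation for the unit. The ideal they generate, together with the lifts, spans a subalgebra mapping onto $X$. That subalgebra must be $S$.

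### 4.1 From Bimodules to Relations of Associative Algebras

**Proposition 1.** *Associative algebras satisfy Assumption 1, with $\beta$ depending only on $m$.*

*Proof.* In (1), let $N_1$ be the sum of the minimal ideals in $N$ with nonzero square. Such an ideal meets the radical of $S$ trivially. It is thus isomorphic to an ideal of a semisimple algebra, has an identity element, and is a direct factor. So $S=N_1\times S'$.

The subalgebra $0\times S'$, or $\mathsf k1\times S'$ in the unital case, maps onto $X$. Hence $\dim N_1\le1$. The ideal $N/N_1$ has square zero, so it is an $X$-bimodule on at most $n^2+1$ generators. Therefore $\dim N\le1+(n^2+1)(n+1)^2$. ∎

### 4.2 From Cohomology to Relations of Lie Algebras

**Proposition 2.** *Lie algebras satisfy Assumption 1, with $\beta$ depending only on $m$ and the characteristic.*

*Proof.* Suppose that a minimal ideal $I\subseteq N$ in (1) is nonabelian. Then $I=[I,I]$, and Engel's theorem gives $x\in I$ with $\operatorname{ad}x$ not nilpotent. The Fitting null component of $\operatorname{ad}x$ on $S$ is a proper subalgebra whose sum with $I$ is $S$, a contradiction.

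Thus $N$ is abelian, and is a semisimple $X$-module on boundedly many generators. Each simple summand $\tau$ has bounded multiplicity. Also $H^2(X,\tau)\ne0$, since factoring out a complement of $\tau$ in $N$ gives a nonsplit extension. It remains to bound the number of finite-dimensional simple modules with this property.

*Characteristic $p$.* For each basis vector $x_i$ of $X$, the operators $(\operatorname{ad}x_i)^{p^j}$ with $0\le j\le n^2$ are linearly dependent. A dependence gives a central element $z_i$ of $U(X)$, which is a nonzero polynomial in $x_i$ without constant term. On $\tau$ it acts invertibly or as zero. It annihilates the trivial module, so an invertible action would force $\mathrm{Ext}^2_{U(X)}(\mathsf k,\tau)=0$. Hence $\tau$ is a module over $U(X)/(z_1,\dots,z_n)$, an algebra of dimension at most $p^{n^3}$.

*Characteristic zero.* We use three standard facts about finite-dimensional modules [16, 18]:

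- a Lie algebra with a faithful simple module is reductive;
- a reductive Lie algebra has zero cohomology in every nontrivial simple module;
- tensor products of semisimple modules are semisimple.

Let $C$ be the kernel of the action on $\tau$. By the Hochschild–Serre spectral sequence, $H^{2-q}(X/C,H^q(C,\tau))\neq0$ for some $q\le2$. Hence $\mathrm{Hom}(\Lambda^qC,\tau)$ has a trivial composition factor. So does the semisimple module $\mathrm{Hom}(\sigma,\tau)$, for some composition factor $\sigma$ of $\Lambda^qC$, and therefore $\tau\cong\sigma$. Thus $\tau$ is a composition factor of $\mathsf k\oplus X\oplus\Lambda^2X$. ∎

### 4.3 From an Affine Group to Relations of Unbounded Arity

Let $\mathsf k$ have characteristic zero. Put $\lambda=3/2$ and
$$g_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad g_1=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix},\qquad g_2=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
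Let $A$ have basis $v_1,v_2,z,y_0,y_1,y_2,w_1,w_2$. Write $V=\mathsf k^2$, $Y$ and $W$ for the spans of the $v$'s, the $y$'s and the $w$'s. For $u\in V$, define
$$\begin{gathered}v_2v_2=z,\qquad zz=y_0+y_1+y_2,\qquad u\,y_j=(g_ju)_1\,y_j,\qquad y_j\,u=(g_ju)_2\,y_j,\\ y_0z=-w_1-w_2,\qquad y_1z=w_1,\qquad y_2z=w_2.\end{gathered}$$
All other products of basis vectors are zero.

**Theorem 3.** *For this algebra, $(\star)$ is not full for any $d$.*

*Proof.* We contradict Corollary 1. For a function $f$ on $2\times2$ matrices, put
$$\delta f(\xi)=\sum_{j=1,2}\bigl(f(g_j\xi)-f(\xi)\bigr)w_j.$$

Given $(a_1,a_2)\in A^2$, let $\xi$ be the matrix whose columns are their $V$-components. The term $q=a_2a_2$ equals $\xi_{22}^2z$ modulo $Y+W$, so $qq$ equals $\xi_{22}^4\sum_jy_j$ modulo $W$. Multiplying on the left or right by $a_i$ multiplies the coefficient of $y_j$ by $(g_j\xi)_{1i}$ or $(g_j\xi)_{2i}$. For every polynomial $f$ we thus obtain a term equal to $\xi_{22}^4\sum_jf(g_j\xi)y_j$ modulo $W$. Multiplying on the right by $q$ shows that
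$$\xi_{22}^6\,\delta f(\xi)\quad\text{is a term function}.\tag{2}$$

Let $\Gamma$ be the group of matrices $\gamma(n,s)=\left(\begin{smallmatrix}\lambda^n&\lambda^ns\\0&1\end{smallmatrix}\right)$ with $n\in\mathbb Z$ and $s\in\mathbb Q$. We call $n$ the level. We have
$$g_1\gamma(n,s)=\gamma(n+1,s),\qquad g_2\gamma(n,s)=\gamma(n,s+\lambda^{-n}).$$
Given $d$, let $H=6^{-2d}\mathbb Z$. Define $F(a_1,a_2)=w_1$ if $\xi=\gamma(0,s)$ with $s\in H$, and $F(a_1,a_2)=0$ otherwise.

*The function $F$ agrees with a term on any $d$ points.* Draw the edges $\xi\to g_1\xi$ and $\xi\to g_2\xi$ for those of the $d$ matrices that lie in $\Gamma$. This graph has at most $2d$ edges. On a component containing an edge from level $0$ to level $1$ we have $|n|\le2d$, so $s$ is constant modulo $H$.

On such a component, put $f=1$ where $n\ge1$ and $s\in H$. Put $f=0$ at all the other matrices $g_j\xi$ in question, including those outside $\Gamma$. A polynomial takes these finitely many values, and then (2) agrees with $F$ at the given points.

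*No term agrees with $F$ on a suitable finite set.* Restrict to the inputs $(\gamma v_1,\gamma v_2)$ with $\gamma\in\Gamma$. Consider the functions
$$\gamma\longmapsto\gamma u+\kappa z+\sum_jf(g_j\gamma)y_j+\delta h(\gamma),$$
where $u\in V$, $\kappa\in\mathsf k$ and $f,h\colon\Gamma\to\mathsf k$. Since $(\gamma u)_2=u_2$, they form a subalgebra of $A^\Gamma$. It contains both variables, and hence every term.

Put $N=2d+1$, $\alpha=\lambda^{-N}$ and $\alpha'=\lambda^N$. Suppose that a term agrees with $F$ at all $\gamma(n,s)$ with $|n|\le N$ and $s\in\{0,\alpha,\alpha',\alpha+\alpha'\}$. Then $\delta h=F$ at these points for some $h$. Passing through level $N$ and level $-N$ respectively gives
$$h(1,s)=h(1,s+\alpha)\quad(s=0,\alpha'),\qquad h(0,s)=h(0,s+\alpha')\quad(s=0,\alpha).$$
So $\omega(s)=h(1,s)-h(0,s)$ satisfies
$$\omega(0)-\omega(\alpha)-\omega(\alpha')+\omega(\alpha+\alpha')=0.$$
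At these four points $\omega$ is the indicator of $H$, and only $0$ lies in $H$. The sum is therefore $1$, a contradiction. ∎

## 5 Concluding remarks

Complete local calculi exist for the relations of every finite-dimensional associative or Lie algebra over an infinite field. The proof needs no classification of these algebras and no normal form for their relations.

Three questions remain. Our bounds are very large, and it would be useful to have small explicit presentations for algebras such as the upper triangular matrices or $\mathfrak{sl}_2$. We have shown Assumption 1 to be sufficient, but we have no necessary and sufficient condition; Theorem 3 suggests that one would involve finiteness properties of linear groups. Finally, we do not know whether $\mathsf{Rel}(A)$ can be generated in bounded arity without having a bounded presentation.

## References

1. E. Aichinger, P. Mayr, R. McKenzie. On the number of finite algebraic structures. *J. Eur. Math. Soc.* 16, 2014.
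2. J. Baez, J. Erbele. Categories in control. *Theory Appl. Categ.* 30, 2015.
3. C. Beeri, M. Vardi. A proof procedure for data dependencies. *J. ACM* 31, 1984.
4. R. Bieri, R. Strebel. Almost finitely presented soluble groups. *Comment. Math. Helv.* 53, 1978.
5. G. Boisseau, R. Piedeleu. Graphical piecewise-linear algebra. arXiv:2111.03956.
6. F. Bonchi, A. Di Giorgio, P. Sobociński. Diagrammatic polyhedral algebra. arXiv:2105.10946.
7. F. Bonchi, F. Gadducci, A. Kissinger, P. Sobociński, F. Zanasi. String diagram rewrite theory I: rewriting with Frobenius structure. *J. ACM* 69, 2022.
8. F. Bonchi, J. Seeber, P. Sobociński. Graphical conjunctive queries. *CSL*, 2018.
9. F. Bonchi, P. Sobociński, F. Zanasi. Interacting Hopf algebras. *J. Pure Appl. Algebra* 221, 2017.
10. R. Booth, T. Carette, C. Comfort. Graphical symplectic algebra. arXiv:2401.07914.
11. J. Cossey, O. Kegel, L. Kovács. Maximal Frattini extensions. *Arch. Math.* 35, 1980.
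12. B. Coya, B. Fong. Corelations are the prop for extraspecial commutative Frobenius monoids. *Theory Appl. Categ.* 32, 2017.
13. S. Eilenberg, S. Mac Lane. On the groups $H(\Pi,n)$, II. *Ann. of Math.* 60, 1954.
14. B. Fong, F. Zanasi. A universal construction for (co)relations. *CALCO*, 2017.
15. D. Gao, R. Shaikh, A. Kissinger. Graphical algebraic geometry: from ideals and varieties to quantum calculi. arXiv:2605.13993.
16. G. Hochschild, J.-P. Serre. Cohomology of Lie algebras. *Ann. of Math.* 57, 1953.
17. H. Hule, W. Nöbauer. Local polynomial functions on universal algebras. *An. Acad. Brasil. Ciênc.* 49, 1977.
18. N. Jacobson. *Lie Algebras*. Interscience, 1962.
19. J. Opršal. A relational description of higher commutators in Mal'cev varieties. *Algebra Universalis* 76, 2016.
20. S. Shelah. Classification theory for non-elementary classes I, Part B. *Israel J. Math.* 46, 1983.
21. F. Zanasi. The algebra of partial equivalence relations. *MFPS*, 2016.

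## A Omitted Proofs

Assumption 1 is in force throughout, and all algebras belong to $\mathcal C$. Put
$$c=a^m+m+2,\qquad n_0=\beta\bigl(\beta(2mc)+2mc\bigr),\qquad d=\max(n_0+1,\,2^c).$$

### A.1 Projective algebras

*Projective* means projective with respect to surjections in $\mathcal C$. An ideal $\Phi$ of $X$ is **superfluous** if $X\to X/\Phi$ is essential, that is, if $R+\Phi=X$ forces $R=X$ for subalgebras $R$. A superfluous ideal lies in every maximal subalgebra, and its image under a surjection is superfluous. Essential surjections compose.

**Lemma 1.**

1. *Every $X$ has a projective cover, that is, an essential surjection from a projective algebra.*
2. *The homomorphisms from a projective algebra to $A$ separate its points.*
3. *If $P$ is projective and $Q\to X$ is a projective cover, every surjection $P\to X$ factors through a surjection $P\to Q$. In particular, every homomorphism $P\to X$ factors through a projective quotient of dimension at most $\beta(\dim X)$.*
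4. *Every maximal subalgebra of $X$ contains an ideal of $X$ of codimension at most $2m$.*

*Proof.* (1) Choose an essential surjection $Q\to X$ with $\dim Q$ maximal. Given a surjection $S\to Q$, a minimal subalgebra mapping onto $Q$ is essential over $X$, so it maps isomorphically to $Q$. Thus all surjections onto $Q$ split. Taking pullbacks shows that $Q$ is projective.

(2) A projective algebra is a retract of a subalgebra of some $A^n$.

(3) Any lift $P\to Q$ is surjective by essentiality.

(4) Let $R$ be maximal. Factor out the largest ideal of $X$ contained in $R$. We must then prove $\dim X\le2m$. For a minimal ideal $I$ we have $X=R+I$.

Choose a surjection $q\colon S\to X$ with $S\subseteq A^n$ and coordinate maps $\pi_i$. Put $N_i=q^{-1}(I)\cap\ker\pi_1\cap\dots\cap\ker\pi_i$. For some $i$ we have $q(N_{i-1})=I$ and $q(N_i)=0$, so $\dim I\le m$.

The ideal $C=q(\ker\pi_i)$ has codimension at most $m$. Any operation with one argument in $C$ and another in $I$ vanishes. Hence $R\cap C$ is an ideal of $R+I=X$, and so is zero. This gives $\dim R\le m$. ∎

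### A.2 Cubes

A finite family of subspaces is **distributive** if each member is spanned by part of one common basis. Such families satisfy the Chinese remainder theorem: residues modulo the members, compatible modulo their pairwise sums, come from a single vector.

For ideals $I_1,\dots,I_r$ and $J\subseteq\{1,\dots,r\}$, write $I_J=\sum_{j\in J}I_j$.

**Definition 3.** An **$r$-cube** is an algebra $P$ with ideals $I_1,\dots,I_r$ and surjections $g_i\colon P\to Y_i$ such that:

- **(C1)** The $I_i$ are distributive, and every $P/I_J$ is projective, including $P$ itself.
- **(C2)** We have $\dim Y_i\le2m$ and $g_i(I_j)=0$ for $j\ne i$. The ideal $\tau_i=g_i(I_i)$ is minimal in $Y_i$ whenever $i\ge2$.
- **(C3)** The ideal $\Phi=(I_1+\dots+I_r)\cap\bigcap_i\ker g_i$ is superfluous.

A $0$-cube is simply a projective algebra. For any cube put
$$B=P/(I_1+\dots+I_r),\qquad X_i=Y_i/\tau_i,\qquad T=P/\Phi.$$
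Each $g_i$ induces a map $B\to X_i$. By (C2), $T$ is the algebra of tuples $(b,y_1,\dots,y_r)$ in which $b$ and $y_i$ agree in $X_i$ for all $i$. The image of $I_i$ in $T$ is the copy of $\tau_i$ in the coordinate $y_i$.

**Lemma 2.** *Let $P$ be a cube.*

1. *Each $I_j$ is the kernel of an idempotent endomorphism $e_j$ that preserves every $I_i$.*
2. *An endomorphism of $T$ that preserves every $\tau_i$ lifts to an endomorphism of $P$ that preserves every $I_i$.*

*Proof.* Let $K,K_1,\dots,K_r$ be distributive ideals of $P$. Let $\bar\psi\colon P\to P/K$ be a homomorphism sending each $I_i$ into the image of $K_i$. We claim that it has a lift $\psi$ with $\psi(I_i)\subseteq K_i$.

By decreasing induction on $J$ we construct compatible homomorphisms $\psi_J\colon P/I_J\to P/K_J$ that agree with $\bar\psi$ modulo $K_J+K$. By the Chinese remainder theorem, $\bar\psi$ and the maps $\psi_{J\cup\{j\}}$ combine into a homomorphism
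$$P/I_J\longrightarrow P\Big/\Bigl((K_J+K)\cap\bigcap_{j\notin J}K_{J\cup\{j\}}\Bigr).$$
Projectivity lifts it to $\psi_J$. Take $\psi=\psi_\emptyset$.

For (1), take $K=I_j$, $K_j=0$ and $K_i=I_i$ for $i\ne j$, with $\bar\psi$ the quotient map.

For (2), take $K=\Phi$ and $K_i=I_i$. To check distributivity, write $P=\bigoplus_JP^J$ with $I_i=\bigoplus_{J\ni i}P^J$. Then $\Phi$ is the sum of the $P^J$ with $|J|\ge2$ and the subspaces $P^{\{i\}}\cap\ker g_i$. ∎

**Lemma 3.**

1. *An $r$-cube $P$ with $r<c$ and $\dim P>n_0$ becomes an $(r+1)$-cube on adding a suitable ideal $I_{r+1}\ne0$ and surjection $g_{r+1}$.*
2. *If $P$ is an $(r+1)$-cube, then $P/I_{r+1}$ is an $r$-cube with the induced data.*

*Proof.* (1) We have $\dim P\le\beta(\dim B+2mc)$, so $\dim B>\beta(2mc)$. By Lemma 1(3), the map $B\to\prod X_i$ kills a nonzero ideal $K$ with $B/K$ projective. Choose $K$ minimal with these properties. Let $K^-$ be maximal among the ideals of $B$ properly contained in $K$.

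The algebra $B$ maps onto a projective cover of $B/K^-$ with kernel inside $K^-$. This kernel is zero by minimality of $K$. So $K^-$ is superfluous in $B$.

The surjection $B/K^-\to B/K$ splits. Hence some maximal subalgebra of $B/K^-$ does not contain the minimal ideal $K/K^-$. Lemma 1(4) gives a quotient $Y_{r+1}$ of $B/K^-$, of dimension at most $2m$, into which $K/K^-$ embeds as a minimal ideal. Let $g_{r+1}\colon P\to Y_{r+1}$ be the composite.

Choose an idempotent endomorphism $\varepsilon$ of $B$ with kernel $K$. The formula $(b,\vec y)\mapsto(\varepsilon b,\vec y)$ defines an idempotent endomorphism of $T$. Lift it to $\psi$ by Lemma 2(2). For large $t$, Fitting's lemma writes $P$ as the direct sum of the subalgebra $\operatorname{im}\psi^t$ and the ideal $\ker\psi^t$. The projection $e$ onto the first summand is an algebra endomorphism and a polynomial in $\psi$. It therefore preserves the $I_i$ and induces the same idempotent on $T$.

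Put $I_{r+1}=\ker e$. Its image in $T$ is $\tilde K=K\times0$, which gives (C2).

Each $P/(I_J+I_{r+1})$ is a retract of $P/I_J$, and so is projective. The system of subspaces $(P;I_1,\dots,I_r)$ is a direct sum of one-dimensional systems. By the Krull–Schmidt theorem, so are its summands $eP$ and $\ker e$. This gives (C1).

The ideal in the new condition (C3) is the preimage of $\tilde K^-=K^-\times0$. It suffices to show that $\tilde K^-$ is superfluous in $T$. Suppose that $R+\tilde K^-=T$ for a subalgebra $R$. By projectivity, $R$ has a subalgebra $C$ mapping isomorphically to $B/K$. Also $\tilde K=(R\cap\tilde K)+\tilde K^-$.

The subalgebra $C+(R\cap\tilde K)$ therefore maps onto $B/K^-$, and hence onto $B$. The image of $C$ meets $K$ trivially, so $R\cap\tilde K$ maps onto $K$. Thus $\tilde K\subseteq R$ and $R=T$.

(2) Conditions (C1) and (C2) are inherited. The ideal in (C3) is the image of $\Phi$, so it is superfluous. ∎

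The next lemma bounds the dimension of the cubes we need. It is the only step that uses the infinitude of $\mathsf k$.

**Lemma 4.** *In a $c$-cube, $I_1\cap\dots\cap I_c=0$.*

*Proof.* First observe that
$$\text{an ideal }L\subseteq I_i\text{ with }g_i(L)=\tau_i\text{ equals }I_i.\tag{3}$$
Indeed, $I_i\subseteq L+\Phi$, so (C3) gives $e_iP+L=P$.

Call an index $i\ge2$ *abelian* if every operation of $Y_i$ with two arguments in $\tau_i$ vanishes. There are either more than $m$ nonabelian indices $i\geq2$, or more than $a^m$ abelian ones. By Lemma 1(2), it suffices to show that every homomorphism $\varphi\colon P\to A$ kills $\bigcap I_i$.

*More than $m$ nonabelian indices.* For one such $i$, the subspace $\varphi(I_i)$ lies in $\sum_{j\ne i}\varphi(I_j)$. Hence $I_i\subseteq\ker\varphi+\sum_{j\ne i}I_j$, and $\tau_i\subseteq g_i(\ker\varphi)$.

Take a nonzero value of an operation with two arguments in $\tau_i$. Lift one of these arguments to $\ker\varphi$ and the other to $I_i$. This shows that $g_i(I_i\cap\ker\varphi)\ne0$. By minimality of $\tau_i$ and (3), we get $I_i\subseteq\ker\varphi$.

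*A set $J$ of more than $a^m$ abelian indices.* Choose nonzero scalars $\lambda_i$, for $i\in J$, such that the products $\lambda^\nu$ are distinct for all $\nu\in\mathbb N^J$ with $|\nu|\le a^{\dim P+1}$.

Split $T\to B$, so that $T=B\oplus\bigoplus\tau_i$. Scaling $\tau_i$ by $\lambda_i$ for $i\in J$, and fixing the other summands, is an automorphism of $T$. Lift it to $\sigma$ by Lemma 2(2). Let $U_0$ be the generalised $1$-eigenspace of $\sigma$. For $i\in J$, let $U_i$ be the generalised $\lambda_i$-eigenspace of $\sigma|_{I_i}$. The images of these spaces span $T$, so the spaces generate $P$.

A monomial in these generators has *multidegree* $\nu$ if it has $\nu_i$ factors from $U_i$ for each $i\in J$. Its *degree* is $|\nu|$; constants and factors from $U_0$ do not count. Its value lies in the generalised $\lambda^\nu$-eigenspace of $\sigma$. By taking a minimal submonomial of degree greater than $t$, we see that
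$$\text{a monomial of degree}>t\ge1\text{ has a submonomial of degree in }(t,at].\tag{4}$$

A nonzero monomial of degree greater than $a^{\dim P}$ would have nonzero submonomials with degrees in each interval $(a^j,a^{j+1}]$, for $0\le j\le\dim P$. These would give more than $\dim P$ distinct eigenvalues. So all such monomials vanish, and the remaining multidegrees have distinct eigenvalues. Multidegree therefore defines a grading $P=\bigoplus_\nu P_\nu$.

By (3), $U_i$ generates the ideal $I_i$. Hence $I_i\subseteq\bigoplus_{\nu_i\ge1}P_\nu$, and $\bigcap_{i\in J}I_i$ lies in the part $P_{>a^m}$ of degree greater than $a^m$.

Put $V_t=\varphi(P_{>t})$. Two consecutive terms of the chain $V_1\supseteq V_a\supseteq\dots\supseteq V_{a^{m+1}}$ agree, say $V_t=V_{at}$ with $t\le a^m$. In a monomial of degree $s>t$, the submonomial given by (4) can thus be replaced by an element of $P_{>at}$ without changing the image under $\varphi$. The result lies in $P_{>s}$. So $V_{s-1}=V_s$ for all $s>t$, and hence $V_t=0$. ∎

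### A.3 Generation

Write $P^*$ for the set of homomorphisms $P\to A$. A tuple $f$ of $n$ elements of $P^*$ is a homomorphism $P\to A^n$, and $[f]$ denotes its image. We regard $(P/I)^*$ as a subset of $P^*$. The **faces** of a cube are the sets $F_i=(P/I_i)^*$.

In a $c$-cube, the linear map $(1-e_1)\cdots(1-e_c)$ has image in $\bigcap I_i$, so it is zero. Writing $e_J$ for the ordered product, every $f\in P^*$ satisfies
$$f=\sum_{J\ne\emptyset}(-1)^{|J|+1}fe_J,\qquad fe_J\in F_{\max J}.\tag{5}$$
Let $\partial f$ be the tuple $(fe_J)_{J\ne\emptyset}$, of length $2^c-1$.

**Lemma 5.** *Let $P$ be projective and let $W_0\subseteq P^*$ be finite. There is a set $W$ with $W_0\subseteq W\subseteq P^*$, of size bounded in terms of $\dim P$ and $|W_0|$, that separates points and has the following property. If $x\colon W\to A$ satisfies $xf\in[f]$ for all tuples $f$ from $W$ of length at most $d$, then $x$ is evaluation at a point of $P$.*

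*Proof.* We use induction on $\dim P$. If $\dim P\le n_0$, add to $W_0$ an injective tuple $h$ of length at most $n_0$. The value $xh$ determines a point $p$, and the conditions on the tuples $(h,f)$ give $xf=f(p)$.

Otherwise, Lemma 3 makes $P$ a $c$-cube with all $I_i\ne0$. By decreasing induction on nonempty $J$, choose $W_J\subseteq(P/I_J)^*$ with the stated property. We require $W_J$ to contain $W_{J'}$ for all $J'\supsetneq J$. We also require $W_{\{i\}}$ to contain the entries of $\partial f$ that lie in $F_i$, for all $f\in W_0$.

Put $W=W_0\cup\bigcup_JW_J$. Its size is bounded, and it separates points by Lemma 4.

On $W_{\{i\}}$, the map $x$ is evaluation at some $p_i\in P/I_i$. The points $p_i$ and $p_j$ agree modulo $I_i+I_j$, because $W_{\{i,j\}}$ separates points. So they all come from one $p\in P$. For $f\in W_0$, the condition on $(f,\partial f)$ and (5) give $xf=f(p)$. ∎

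**Proposition 3.** *Every subalgebra $R\subseteq A^n$ is denoted by a network over $\Sigma_d$ of size bounded in terms of $n$. In particular, $(\star)$ is full.*

*Proof.* Take a projective cover $P\to R$ and apply Lemma 5 to its $n$ coordinates. Use $W$ as the set of nodes, with an atom $[f](f)$ for each nonempty tuple $f$ of length at most $d$. Use the coordinates as the interface. ∎

### A.4 Implications

A *structure* is a set $M$ with a subset $R^M\subseteq M^n$ for each $n$-ary $R\in\Sigma_d$. It *satisfies* a morphism of networks $G\to H$ if every morphism $G\to M$ factors through it.

**Proposition 4.** *For some $D$ depending only on $m$, $a$ and $\beta$, a structure that satisfies all $D$-rules satisfies every valid morphism.*

We first fix $D$. Put $\ell=4^cd$. Choose $\Lambda\ge2\ell$ that also bounds $|W|$ in Lemma 5 whenever $\dim P\le\beta(\ell m)$ and $|W_0|\le\ell$. All tuples whose type we take below have length at most $\Lambda$.

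For subalgebras $R\subseteq A^n$ with $d<n\le\Lambda$, define $R^M$ using the network from Proposition 3. Consider the following true implications among relations of arity at most $\Lambda$, where $\pi$ is any map that selects, permutes or repeats coordinates:

- $A^n(\vec z)$ always holds;
- $R(\vec z)\wedge R'(\vec z)$ implies $(R\cap R')(\vec z)$;
- $R(\vec z)$ implies $R'(\pi\vec z)$ whenever $\pi R\subseteq R'$;
- $R'(\pi\vec z)$ implies $(\pi^{-1}R')(\vec z)$;
- $\Delta(z,z')$ implies $z=z'$, where $\Delta\subseteq A^2$ is the diagonal;
- $R'(\vec z)$ implies $\exists\vec y\,R(\vec z,\vec y)$ whenever $R'$ lies in the projection of $R$.

They have bounded size. Choose $D\geq4$ so that all of them are $D$-rules, and let $M$ satisfy the $D$-rules.

Each tuple $u$ in $M$ then has a **type** $\mathrm{tp}(u)$, the least subalgebra $R$ with $u\in R^M$. We have $u\in R^M$ exactly when $\mathrm{tp}(u)\subseteq R$. Moreover:

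- **(T1)** $\mathrm{tp}(\pi u)=\pi\,\mathrm{tp}(u)$.
- **(T2)** If $\mathrm{tp}(v,v')\subseteq\Delta$, then $v=v'$.
- **(T3)** If the projection of $R$ contains $\mathrm{tp}(u)$, there is a tuple $v$ with $\mathrm{tp}(u,v)\subseteq R$.

We use (T1) without comment.

Let $P$ be projective and $U\subseteq P^*$. A map $x\colon U\to M$ **respects** a tuple $f$ if $\mathrm{tp}(xf)\subseteq[f]$. It is a **partial state** if it respects all tuples of length at most $d$. It is a **state** on $P$ if, in addition, $U=P^*$.

**Lemma 6.**

1. *A state respects all tuples of length at most $\ell$.*
2. *If $\dim P\le n_0$, every partial state extends to a state.*
3. *Let $P$ be an $r$-cube with $r\le c$. A map on $F_1\cup\dots\cup F_r$ that is a state on each face respects all tuples of length at most $2^cd$.*

*Proof.* (1) Such a tuple factors through a projective quotient of dimension at most $\beta(\ell m)$. Enlarge it there to a set $W$ as in Lemma 5. Every point of $\mathrm{tp}(xW)$ satisfies the hypothesis of that lemma, so $\mathrm{tp}(xW)\subseteq[W]$.

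(2) Choose a tuple $h_0$ from $U$ with kernel $\bigcap_{f\in U}\ker f$, and extend it to an injective tuple $h$. We can do this with total length at most $n_0$. By (T3), extend $xh_0$ to a tuple $u$ with $\mathrm{tp}(u)\subseteq[h]$. For each $f\in P^*$, use (T3) to choose $x'f$ with $\mathrm{tp}(u,x'f)\subseteq[h,f]$.

For a tuple $f$ of length at most $d$, each point of $\mathrm{tp}(u,x'f)$ has the form $(h(p),f(p))$, since its first part determines $p$. So $x'$ is a state. For $f\in U$, the last two coordinates of any point of $\mathrm{tp}(u,xf,x'f)$ both equal $f(p)$. Hence $x'f=xf$ by (T2).

(3) We show by induction on $j$ that the map $x$ respects tuples of length at most $\ell/2^j$ from $F_1\cup\dots\cup F_j$. The case $j=1$ follows from (1).

Write such a tuple as $(f,h)$, with $f$ from the first $j-1$ faces and $h$ from $F_j$. The entries of $fe_j$ lie both in $F_j$ and in the union of the first $j-1$ faces. So $x$ respects $(f,fe_j)$ by induction, and $(fe_j,h)$ by (1).

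A point of $\mathrm{tp}\bigl(x(f,fe_j,h)\bigr)$ therefore has the form $(f(p),fe_j(p),h(p'))$ with $fe_j(p)=fe_j(p')$. It is the value of $(f,fe_j,h)$ at $p-e_jp+e_jp'$. ∎

**Lemma 7 (Amalgamation).** *Let $P$ be an $r$-cube with $1\le r\le c$. Let $E\subseteq P^*$ consist of maps that factor through $g_1$. Every partial state $x$ on $F_1\cup\dots\cup F_r\cup E$ extends to a state.*

*Proof.* We use lexicographic induction on $(\dim P,\,c-r)$. If $\dim P\le n_0$, apply Lemma 6(2).

Suppose $r=c$, so that $E\subseteq F_2$. For each $f$ outside the faces, use (T3) to choose $xf$ with $\mathrm{tp}(x\partial f,xf)\subseteq[\partial f,f]$. This inclusion already holds for $f$ in a face. Given $f_1,\dots,f_n$ with $n\le d$, Lemma 6(3) shows that $x$ respects $(\partial f_1,\dots,\partial f_n)$. By (5), it then respects $(f_1,\dots,f_n)$.

In the remaining case, extend $P$ to an $(r+1)$-cube by Lemma 3. Then $E\subseteq F_{r+1}$. The smaller $r$-cube $P/I_{r+1}$ has faces $F_i\cap F_{r+1}$. By induction, the part of $x$ already defined on $F_{r+1}$ extends to a state on that face. The resulting map on $F_1\cup\dots\cup F_{r+1}$ is a partial state by Lemma 6(3). It extends by the induction hypothesis for $r+1$. ∎

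Call a state **faithful** if $\mathrm{tp}(xf)=[f]$ for all tuples of length at most $d$. We need the following observation. Let $x$ be any state on $P$, and let $h,u$ be tuples from $P^*$ of total length at most $\ell$. Then
$$\mathrm{tp}(xh)=[h]\quad\Longrightarrow\quad u^{-1}\bigl(\mathrm{tp}(xu)\bigr)+\ker h=P.\tag{6}$$
Indeed, each $h(p)$ extends to a point $(h(p'),u(p'))$ of $\mathrm{tp}(xh,xu)$, and $p=p'+(p-p')$.

**Lemma 8.** *Let $x$ be a faithful state on $P$, and let $b\in M$. Some faithful state, on a possibly larger projective algebra, has an image containing $b$ and the image of $x$.*

*Proof.* Put $Y=\mathrm{tp}(b)\subseteq A$. Choose a homomorphism $f\colon P\to Y$ and an ideal $K$ of $Y$, with $\dim K$ minimal, such that
$$\mathrm{tp}(xf,b)\subseteq\{(y,y')\in Y^2: y-y'\in K\}.\tag{7}$$
Such a pair exists with $K=Y$, by projectivity applied to $Y\to0$. If $K=0$, then $b=xf$ and we are done.

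Otherwise, take a projective cover $P'$ of
$$T=\{(p,y)\in P\times Y: f(p)-y\in K\},$$
with components $\pi\colon P'\to P$ and $f'\colon P'\to Y$. Then $P'$ is a $1$-cube, with $I_1=\ker\pi$ and with $g_1=(f\pi,f')$ regarded as a map onto its image.

Define $x'(h\pi)=xh$ for $h\in P^*$, and $x'f'=b$. This is a partial state: by (7), a point of $\mathrm{tp}(xh,xf,b)$ has the form $(h(p),f(p),y)$ with $(p,y)\in T$. Extend it to a state $x'$ by Lemma 7. We claim that $x'$ is faithful.

Suppose instead that $\mathrm{tp}(x'u)\ne[u]$ for a tuple $u$ of length at most $d$. Let $R$ be a maximal subalgebra of $P'$ containing $u^{-1}(\mathrm{tp}(x'u))$. It contains the kernel of $P'\to T$. By Lemma 1(4), its image in $T$ contains an ideal $L$ of codimension at most $2m$.

Let $s\colon P\to T$ be the section $s(p)=(p,f(p))$. By Lemma 1, there is a tuple $h$ from $P^*$ that includes $f$, has length at most $\beta(2m)+1\le d$, and satisfies $\ker h\subseteq s^{-1}(L)$. An element of $\ker(h\pi,f')$ maps to some $(p,0)=s(p)\in L$. Thus $\ker(h\pi,f')\subseteq R$, and (6) gives
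$$\Theta:=\mathrm{tp}(xh,b)\subsetneq[h\pi,f'].$$

The algebra $\Theta$ projects onto $Y$, and it projects onto $[h]$ because $x$ is faithful. Hence $K'=\{y:(0,y)\in\Theta\}$ is an ideal of $Y$, and $\Theta$ induces a homomorphism $\kappa\colon[h]\to Y/K'$. Furthermore,
$$\dim[h]+\dim K'=\dim\Theta<\dim[h\pi,f']=\dim[h]+\dim K.$$

Lift $\kappa h$ to $f''\colon P\to Y$. A point of $\mathrm{tp}(xh,xf'',b)$ has the form $(h(p),f''(p),y)$, and both $f''(p)$ and $y$ reduce to $\kappa h(p)$ modulo $K'$. So $(f'',K')$ satisfies (7), contradicting the minimality of $K$. ∎

*Proof of Proposition 4.* A projective cover of the zero algebra has dimension at most $n_0$, so it carries a state by Lemma 6(2). It has no proper subalgebras, so this state is faithful.

Let $G\to H$ be valid, and let $u\colon G\to M$ be a morphism. Repeated use of Lemma 8 gives a faithful state $x$ on some $P$, and maps $f_z\in P^*$ with $xf_z=u(z)$ for all nodes $z$ of $G$. For each atom $R(\vec z)$ of $G$, faithfulness gives $[f_{\vec z}]=\mathrm{tp}(u\vec z)\subseteq R$.

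The $f_z$ thus define a homomorphism $P\to\mathrm{Sol}(G)$. Lift it to $\mathrm{Sol}(H)$ by projectivity. Applying $x$ to the coordinates of the lift gives the required morphism $H\to M$. ∎

### A.5 Proof of Theorem 1

Fix $D$ as above. Call a morphism of networks **provable** if its equation holds in $\mathsf T_{d,D}(A)$. Provable morphisms are closed under composition. They are closed under pushout, by placing an equation in a context and using the duplication laws. They also satisfy *cancellation*: if $\kappa$ and $\kappa\iota$ are provable, then so is $\iota$.

**Lemma 9.** *For every valid $\iota\colon G\to H$, there is a morphism $\mu$ such that $\mu\iota$ is provable.*

*Proof.* By Proposition 4 and compactness, $\iota$ follows from finitely many $D$-rules. Starting from $G$, repeatedly take pushouts of these rules, treating every match eventually. The colimit satisfies the rules, so the morphism from $G$ into it factors through $\iota$. Since $G$ and $H$ are finite, this factorisation already exists at a finite stage. The morphism from $G$ to that stage is provable. ∎

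**Lemma 10.** *Every valid morphism $\iota\colon G\to H$ is provable.*

*Proof.* We use induction on the dimension of the kernel $N$ of $\mathrm{Sol}(H)\to\mathrm{Sol}(G)$.

First, push $\iota$ out along a provable morphism $\mu\iota$ given by Lemma 9. The resulting morphism $\iota'$ has a retraction. Since $\mathrm{Sol}$ turns pushouts into pullbacks, $\iota'$ is valid and its kernel is isomorphic to $N$. If $\iota'$ is provable, then so is $\iota$, by cancellation in the pushout square. We may therefore assume that $\rho\iota=\mathrm{id}$ for some $\rho\colon H\to G$.

Suppose $N=0$. Then $\rho$ is valid, so some $\mu\rho$ is provable. As $\rho$ is an epimorphism, $\mu$ is the pushout of $\mu\rho$ along $\rho$, and so is provable. Cancellation shows first that $\rho$ is provable, and then that $\iota$ is.

Suppose $N\ne0$. Choose a node $y$ of $H$ at which some element of $N$ is nonzero, and put $z=\rho y$. Let
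$$Z=\{(t(y),t(\iota z)):t\in\mathrm{Sol}(H)\}\subseteq A^2,$$
and let $Z'$ be its second projection. Form $H_1$ by adding to $H$ the atoms $Z'(\iota z)$ and $Z(y,\iota z)$. Form $G_1$ by adding to $G$ a new node $y'$ and the atoms $Z'(z)$ and $Z(y',z)$.

The morphism $H\to H_1$ does not change the solutions, so it is provable by the case $N=0$. The same applies to adding $Z'(z)$ to $G$. Adding $y'$ and $Z(y',z)$ is then a pushout of a $D$-rule. Hence $G\to G_1$ is provable.

Extend $\iota$ to $\iota_1\colon G_1\to H_1$ by $y'\mapsto y$. To see that $\iota_1$ is valid, take $s\in\mathrm{Sol}(G)$ and $v\in A$ with $(v,s(z))\in Z$. Choose $t\in\mathrm{Sol}(H)$ with $t(y)=v$ and $t(\iota z)=s(z)$. Then
$$t-t\iota\rho+s\rho$$
is a solution of $H$ that restricts to $s$ and takes the value $v$ at $y$.

The kernel belonging to $\iota_1$ is $\{t\in N:t(y)=0\}$, which is smaller than $N$. So $\iota_1$ is provable by induction. Finally, $\iota$ is provable by cancellation. ∎

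*Proof of Theorem 1.* The morphism $(\star)$ is full by Proposition 3. Suppose that two diagrams $G$ and $H$ denote the same relation. Glue them along their common interface to obtain a network $Q$. Both $G\to Q$ and $H\to Q$ are valid, and hence provable by Lemma 10. Therefore $G=Q=H$ in $\mathsf T_{d,D}(A)$, so $(\star)$ is faithful. ∎
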